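# The homology of connective Morava E-theory: a short proof at all heights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katthän and Tilson proved that the Künneth spectral sequence for the mod $p$ homology of connective Morava $E$-theory collapses at heights $n\le4$, and they computed the resulting algebra. We give a short proof that works at every height. It uses no Massey products, no Toda brackets and no monoidal structure on $BP$-modules.

## 1. Statement and background

Fix a prime $p$ and $n\ge1$. Write $H=H\mathbb F_p$ and $P=\pi_*(H\wedge BP)=H_*(BP;\mathbb F_p)$. Let $e$ be the connective cover of Morava $E$-theory of height $n$, so that
$$e_*=W(\mathbb F_{p^n})[[u_1,\dots,u_{n-1}]][u],\qquad |u_i|=0,\quad |u|=2 .$$
Put $u_0=p$, $u_n=1$ and $w_i=p^i-1$. Fix any map of associative ring spectra $BP\to e$ with $v_i\mapsto u_iu^{w_i}$ for $i\le n$ and $v_i\mapsto0$ for $i>n$. (Existence is recalled below.) It defines the Künneth spectral sequence
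$$E^2_{s,t}=\operatorname{Tor}^{BP_*}_{s,t}(P,e_*)\ \Longrightarrow\ \pi_{s+t}\big((H\wedge BP)\wedge_{BP}e\big)=H_{s+t}(e;\mathbb F_p).\tag{1}$$
We call $s$ the homological degree and $s+t$ the total degree. Unmarked tensor products are over $\mathbb F_p$, and we omit the braces around singletons.

Let $A$ be the graded-commutative exterior $e_*$-algebra on symbols $f_I$, for $I\subseteq\{1,\dots,n\}$ with $|I|\ge2$, in bidegree
$$(s,t)=\Big(|I|-1,\ \sum_{i\in I\setminus\min I}2w_i\Big).$$
Put $m(I,J)=\#\{(i,j)\in I\times J: i>j\}$. Let $\mathfrak a\subset A$ be the ideal given by these relations:

- **(a)** $u_iu^{w_i}=0$ for $0\le i\le n$.
- **(b)** $u^{w_{\min I}}f_I=0$.
- **(c)** $u_af_{b\cup J}=u_bf_{a\cup J}$ for $J\neq\emptyset$ and $1\le a<b<\min J$.
- **(d)** If $\min I\le j=\min J$, then
$$f_If_J=\begin{cases}(-1)^{m(I,J\setminus j)}\,u_j\,f_{I\cup(J\setminus j)}&\text{if } I\cap(J\setminus j)=\emptyset,\\ 0&\text{otherwise.}\end{cases}$$

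Let $\Lambda$ be the exterior $\mathbb F_p$-algebra on classes $\bar v_i$ of bidegree $(1,2w_i)$, for $i>n$.

**Theorem.** *For every prime $p$ and every $n\ge1$, the spectral sequence (1) collapses at $E^2$. The Künneth filtration is multiplicative, and its associated graded algebra is*
$$E^0H_*(e;\mathbb F_p)\ \cong\ H_*(BP;\mathbb F_p)\otimes A/\mathfrak a\otimes\Lambda .$$

### Previous work

For $n\le4$ this is the main theorem of Katthän and Tilson [KT, Theorem 1.1]. I know of no other proof and no later improvement.

They make (1) multiplicative by using the $\mathbb E_4$-structure on $BP$ [BM] and developing a filtered version of Mandell's smash products of modules [M]. They compute $E^2$ for all $n$. To prove collapse, they place $f_{\{1,2,3,4\}}$ in a Massey product and compare it with a Toda bracket, using a convergence theorem of Baker and Richter [BR]. Forming such brackets requires relations (b) to hold in the abutment, and this causes their height restriction.

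*A sign.* Graded commutativity determines $f_If_J$ from (d) when $i=\min I\ge\min J$. In [KT] this case is listed separately, with the sign $(-1)^{m(I\setminus i,J)}$. A factor $(-1)^{|I|-1}$ is missing there: the two printed cases give opposite signs for $f_{\{1,2\}}f_{\{1,3\}}$. The statement above corrects this misprint.

### What is new

1. **The collapse follows from a degree count.** Steenrod operations force a differential on $f_I$ to land in $A/\mathfrak a\otimes\Lambda$. Its value is killed by $u^{w_{\min I}}$, which acts injectively in the relevant bidegree. So (b) is needed only on $E^2$.
2. **The product comes from $MU$.** We resolve $H$ over the commutative ring spectrum $MU$ and smash with $BP$. No smash product of $BP$-modules with values in $BP$-modules is needed.
3. **The height restriction disappears.**

No result of [KT] is assumed. The classes $f_I$, their relations and the leading-term method in §3 are theirs, and I give a condensed proof. Lemma 1 is the existence part of Tilson's comparison theorem [T], and it is also proved here. Using Steenrod operations to constrain differentials is a familiar device.

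### Standard facts used

We work in stable $\infty$-categories of modules, so quotients and smash products are derived.

- **Bordism** (see [R, §4.1] and [EKMM]). The spectrum $MU$ is an $\mathbb E_\infty$-ring, and $H$ is a commutative $MU$-algebra. The ring spectrum $BP$ is a homotopy commutative retract of $MU_{(p)}$, with $BP_*=\mathbb Z_{(p)}[v_1,v_2,\dots]$. The modules $MU_*MU$ and $BP_*MU$ are free over $MU_*$ and $BP_*$, respectively. The map $P\to\pi_*(H\wedge H)$ is injective. In particular, $BP_*$ acts on $P$ through $\mathbb F_p$.
- **Pairings** ([Hö, §3.1]; also [Ba, §A.3]). A pairing of filtered spectra induces a pairing of their spectral sequences. It satisfies the Leibniz rule and is compatible with the pairing of the abutments.

A map $BP\to e$ as above is part of the data defining (1), and the proof applies to every choice. One exists by [CM, Theorem 1.2 and Corollary 1.3]. These results say that any homotopy ring map from $MU$ to an even $\mathbb E_2$-ring lifts to an $\mathbb E_2$-map, and so does the Quillen idempotent of $MU_{(p)}$. The inverse limit along that idempotent is a model of $BP$ with an $\mathbb E_2$-map to $MU_{(p)}$. Compose this map with a lift of the usual $p$-typical orientation of $e$.

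## 2. The product

Let $R$ be an associative ring spectrum and $M$ a right $R$-module. Call a sequence of right $R$-modules $0=X_{-1}\to X_0\to X_1\to\cdots$ *free* if each $\operatorname{gr}_sX=X_s/X_{s-1}$ is a wedge of suspensions of $R$. A *resolution* of $M$ is a free sequence over $M$ such that every map $M/X_{s-1}\to M/X_s$ is zero on homotopy groups.

Resolutions exist: at each stage, choose a free module mapping onto $\pi_*(M/X_{s-1})$ and cone it off. For any resolution, $\operatorname{colim}X_s\simeq M$, and $\pi_*\operatorname{gr}X$ is a free resolution of $M_*$. By construction, the Künneth spectral sequence for $M\wedge_RN$ is the strongly convergent spectral sequence of the filtered spectrum $X\wedge_RN$ ([EKMM, §IV.5], [T, §2]).

**Lemma 1.** *If $X$ is a resolution of $M$ and $Y$ is any free sequence over $M$, there is a map of sequences $Y\to X$ over $M$.*

*Proof.* Given $Y_{s-1}\to X_{s-1}$, the obstruction to extending it to $Y_s\to X_s$ over $M$ is the composite
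$$\operatorname{gr}_sY\to M/X_{s-1}\to M/X_s .$$
This is null, because its source is free and the second map is zero on homotopy groups. ∎

Hence, from $E^2$ on, the spectral sequence is independent of the resolution and natural in $M$. The same holds for the filtration of the abutment.

**Proposition 2.** *The spectral sequence (1) is multiplicative, with the usual products on $\operatorname{Tor}$ and on $H_*(e;\mathbb F_p)$.*

*Proof.* Let $X$ be a resolution of $H$ **as an $MU$-module**. The filtered smash product $X\wedge_{MU}X$ is free, since its $s$-th quotient is $\bigvee_{i+j=s}\operatorname{gr}_iX\wedge_{MU}\operatorname{gr}_jX$. By Lemma 1, the product of $H$ lifts to a pairing of filtered spectra
$$X\wedge X\to X\wedge_{MU}X\to X.\tag{2}$$

We claim that $X\wedge BP$ is a resolution of the right $BP$-module $H\wedge BP$. It is free because $BP_*MU$ is free. Now let $g$ be one of the maps $H/X_{s-1}\to H/X_s$. Since $MU_*MU$ is free, $g\wedge MU=g\wedge_{MU}(MU\wedge MU)$ is a wedge of suspensions of $g$, so it is zero on homotopy groups. The same then holds for $g\wedge BP$, which is a retract of its $p$-localization. This proves the claim.

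Thus (1) is the spectral sequence of $(X\wedge BP)\wedge_{BP}e=X\wedge e$. The pairing (2) and the product of $e$ give this filtered spectrum a pairing that lifts the product of $H\wedge e$.

It remains to identify the product on $E^2$. The complex $C=\pi_*(\operatorname{gr}X\wedge BP)$ is a free $BP_*$-resolution of $P$. Since $BP$ is homotopy commutative, (2) induces a chain map $C\otimes_{BP_*}C\to C$ lifting the product of $P$. Since $BP\to e$ is a ring map and $e$ is homotopy commutative, the product on $E^1=C\otimes_{BP_*}e_*$ is $(c\otimes x)(c'\otimes x')=cc'\otimes xx'$. By definition, this induces the usual product on $\operatorname{Tor}$. ∎

## 3. The $E^2$-page

Put $B=e_*/p=\mathbb F_{p^n}[[u_1,\dots,u_{n-1}]][u]$, and write $v_i=u_iu^{w_i}\in B$ for $1\le i\le n$. Let $K$ be the Koszul complex, that is, the exterior $B$-algebra on $\bar v_1,\dots,\bar v_n$ with $\partial\bar v_i=v_i$. Give $\Lambda$ the zero differential.

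Resolve $\mathbb F_p$ over $BP_*$ by the Koszul complex on $p,v_1,v_2,\dots$. Since $e_*$ has no $p$-torsion and $BP_*$ acts on $P$ through $\mathbb F_p$, we obtain algebra isomorphisms
$$E^2\cong P\otimes T,\qquad T:=\operatorname{Tor}^{BP_*}(\mathbb F_p,e_*)\cong H_*(K\otimes\Lambda)=H_*(K)\otimes\Lambda.\tag{3}$$

For a finite set $S$ of positive integers, let $\bar v_S$ be the product of the $\bar v_i$, $i\in S$, in increasing order. Its total degree is $D(S)=\sum_{i\in S}(2p^i-1)$. Each number $2p^i-1$ exceeds the sum of the preceding ones. So for $S\neq S'$,
$$D(S)>D(S')\iff\text{the largest element of the symmetric difference }S\triangle S'\text{ lies in }S.\tag{4}$$
The *leading term* of $\sum c_S\bar v_S$, with $c_S\in B$, is its nonzero term with $D(S)$ largest.

Let $I=a\cup J\subseteq\{1,\dots,n\}$, where $a$ is smaller than every element of $J$. Define
$$f_I=u^{-w_a}\partial\bar v_I=u_a\bar v_J+\sum_{i\in J}\pm\,u_iu^{w_i-w_a}\,\bar v_{I\setminus i}\ \in K.\tag{5}$$
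We allow $J=\emptyset$, in which case $f_I=u_a$. Each $f_I$ is a cycle, because $K$ has no $u$-torsion. Its leading term is $u_a\bar v_J$. Its other terms are divisible by $u^{w_a}$, because $w_i\ge2w_a$ for $i>a$.

**Proposition 3.** *The cycles (5) define an isomorphism of algebras $A/\mathfrak a\to H_*(K)$.*

*Proof.* **The relations hold.** Relations (a) and (b) are immediate. Let $I,J$ be nonempty with $a=\min I\le j=\min J$. By (5), we can write $f_J=u_j\bar v_{J\setminus j}+u^{w_a}y$ with $y\in K$. As $f_J$ is a cycle,
$$f_If_J=u^{-w_a}\partial(\bar v_If_J)=u_j\,u^{-w_a}\partial(\bar v_I\bar v_{J\setminus j})+\partial(\bar v_Iy).$$
This gives (d), including $f_I^2=0$ for $|I|\ge 2$. The case $I=\{a\}$ gives (c). So the map is defined. In homological degree $0$ both sides are $B/(v_1,\dots,v_n)$, so from now on we consider positive homological degrees.

For $1\le j\le n$, let $\mathfrak p_j=(u_1,\dots,u_{j-1})\subset B$. This ideal is prime and does not contain $v_j$.

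**Surjectivity.** Let $z$ be a cycle with leading term $c\bar v_J$, and let $j=\min J$. No term $\bar v_{(J\setminus j)\cup i}$ with $i>j$ and $i\notin J$ occurs in $z$. The coefficient of $\bar v_{J\setminus j}$ in $\partial z=0$ therefore shows that $cv_j\in\mathfrak p_j$. Hence $c=\sum_{a<j}c_au_a$ for some $c_a\in B$. Subtracting $\sum_{a<j}c_af_{a\cup J}$ from $z$ removes its leading term and introduces only smaller ones. We conclude by induction on $D(J)$.

**Injectivity.** Let $J\ne\emptyset$ and $j=\min J$. The sequence $u_1,\dots,u_{j-1}$ is regular, so its linear relations are generated by the relations $u_a\cdot u_b=u_b\cdot u_a$. By (c), there is a $B$-linear map
$$\sigma_J:\mathfrak p_j\to A/\mathfrak a,\qquad u_a\mapsto f_{a\cup J}.$$
By (b), it vanishes on $(v_1,\dots,v_{j-1})$.

By (d), any nonzero homogeneous $z\in A/\mathfrak a$ is a sum $\sum_J\sigma_J(c_J)$ with homogeneous $c_J$. Omit the summands that are zero, and take the remaining $J$ with $D(J)$ largest. The image of $z$ is represented by a cycle with leading term $c_J\bar v_J$. Suppose this cycle is a boundary. Then $c_J\in\mathfrak p_j\cap(v_1,\dots,v_n)$, where $j=\min J$. Let $2k$ be the degree of $c_J$.

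- If $k<w_j$, then $v_j,\dots,v_n$ have larger degree than $c_J$.
- If $k\ge w_j$, then $c_J$ is a combination of the elements $u_au^k=v_au^{k-w_a}$ with $a<j$.

In both cases $c_J\in(v_1,\dots,v_{j-1})$. So $\sigma_J(c_J)=0$, a contradiction. ∎

## 4. The collapse

Let $I=a\cup J$ with $J\neq\emptyset$ and $a<\min J$. The class $f_I$ has homological degree $|J|$ and total degree $D(J)$. The next lemma is the key point.

**Lemma 4.** *Let $y\in T$ have total degree $D(J)-1$ and homological degree $s<|J|$. If $u^{w_a}y=0$, then $y=0$.*

*Proof.* Suppose $y\ne0$, and take the least $k$ with $u^ky=0$. Then $1\le k\le w_a$. Represent $y$ by a homogeneous cycle $z\in K\otimes\Lambda$, and write $u^kz=\partial c$. We may take $c$ to have homological degree $s+1$ and total degree $D(J)+2k$.

The element $c$ is not divisible by $u$, since otherwise $u^{k-1}z$ would be a boundary. So some $\bar v_S$ occurs in $c$ with a nonzero coefficient of degree $0$. Then $|S|=s+1\le|J|$ and $D(S)=D(J)+2k$. Since $D(I)=D(J)+2w_a+1$, we get
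$$D(J)<D(S)<D(I).\tag{6}$$

As $S\neq J$ and $|S|\le|J|$, some element of $J$ is not in $S$. So the largest element of $S\triangle J$ exceeds $a$, and it is therefore also the largest element of $S\triangle I$. By (4), $D(S)$ is either greater than both $D(J)$ and $D(I)$, or less than both. This contradicts (6). ∎

**Proof of the Theorem.** A Steenrod operation $\theta:H\to\Sigma^kH$ gives a map $\theta\wedge BP$ of right $BP$-modules. By naturality, it acts on (1) and commutes with the differentials up to sign. On $E^2=P\otimes T$ it acts through the factor $P$.

The only elements of $P$ killed by all operations of positive degree are those of $P_0=\mathbb F_p$. Indeed, a nonzero $x\in P_k$ remains nonzero in $\pi_k(H\wedge H)$. The Kronecker pairing
$$H^k(H)\otimes\pi_k(H\wedge H)\to\pi_0(H\wedge H)=\mathbb F_p,\qquad\theta\otimes x\mapsto(\theta\wedge1)_*x,$$
is nondegenerate, so some operation of degree $k$ acts nontrivially on $x$. Expanding in a basis of $T$, we see that the common kernel on $E^2$ of the operations of positive degree is exactly $1\otimes T$.

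Now let $r\ge2$, and suppose inductively that $E^r=E^2$. By (3) and Proposition 3, this algebra is generated by the $f_I$ together with classes of homological degree at most $1$. The differential $d^r$ lowers homological degree by $r$, so it vanishes on the latter classes.

Let $y=d^rf_I$, with $I=a\cup J$ as above. Every operation of positive degree kills $f_I$, and hence kills $y$. Therefore $y\in1\otimes T$. The class $y$ has total degree $D(J)-1$ and homological degree $|J|-r$. By the Leibniz rule and (b),
$$u^{w_a}y=d^r(u^{w_a}f_I)=0 .$$
Lemma 4 gives $y=0$. Thus $d^r$ vanishes on algebra generators, and so $d^r=0$.

It follows that $E^\infty=E^2$. By Propositions 2 and 3, we have isomorphisms of algebras
$$E^0H_*(e;\mathbb F_p)\cong E^\infty=E^2\cong H_*(BP;\mathbb F_p)\otimes A/\mathfrak a\otimes\Lambda.\qquad∎$$

The following collapse is proved in [KT, Theorem 1.2] for $n\le5$.

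**Corollary.** *For all $p$ and $n$, the Künneth spectral sequence $E^2=A/\mathfrak a\otimes\Lambda\Rightarrow\pi_*(H\wedge_{BP}e)$ collapses at $E^2$.*

*Proof.* The action $H\wedge BP\to H$ is a map of right $BP$-modules. It induces a map from (1) to this spectral sequence, given on $E^2$ by the surjection $P\otimes T\to T$. Since (1) has no nonzero differentials, neither does the target. ∎
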